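\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[hmargin=2.6cm,vmargin=2.5cm,footskip=1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\title[Wiman--Valiron inequalities in Reinhardt domains]{Sharp Wiman--Valiron inequalities\\ in Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Wiman--Valiron inequality on every bounded domain of convergence of a power series in $n\geq2$ variables, with no regularity assumption on the boundary.
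The factor $(1-t)^{-1}$ of the disk is replaced by a geometric series attached to the domain, which is optimal up to logarithms on each domain.
The least logarithmic exponent valid on all domains is $n$, up to an arbitrary $\varepsilon>0$.
On the ball and on strongly pseudoconvex domains we obtain a necessary and sufficient integral test.
For the product logarithmic measure we find the exact form of the inequality on all products of planes and disks: the critical exponent is $n^2/2$ for entire functions and $(n^2+n-1)/2$ in the polydisk.
The proofs estimate the covariance determinant of a Khinchin family as the Jacobian of its mean.
The method also describes a function near its points of maximum modulus.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $n\geq2$, and let $D\subset\CC^n$ be a bounded, complete, logarithmically convex Reinhardt domain. These are exactly the bounded domains of convergence of power series.
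For $f(z)=\sum_\alpha a_\alpha z^\alpha$ analytic in $D$ and $r\in D_+=D\cap(0,\infty)^n$, put
\[
M(f,r)=\max_{|z_1|=r_1,\dots,|z_n|=r_n}|f(z)| \qquad\text{and}\qquad \mu(f,r)=\max_\alpha|a_\alpha|r^\alpha.
\]
One always has $\mu\leq M$, and the problem of Wiman and Valiron is to decide how large $M/\mu$ can be at most radii.
The domain itself forces a loss. Its \emph{geometric series}
\[
\Theta(z)=\sum_\alpha\frac{z^\alpha}{\sup_{w\in D}|w^\alpha|}
\]
satisfies $\mu(\Theta,r)=1$ and $M(\Theta,r)=\Theta(r)$ for every $r\in D_+$.
In the polydisk $\Theta(r)=\prod_j(1-r_j)^{-1}$. In the ball, away from the coordinate hyperplanes, $\Theta(r)$ is of order $(1-|r|)^{-(n+1)/2}$.
\smallskip

Let $t(r)=\inf\{\tau>0:r/\tau\in D\}$. A measurable set $E\subset D_+$ has \emph{finite logarithmic measure} if
\begin{equation}\label{eq:measure}
\int_{E\cap[\eta,\infty)^n}\frac{\dd r}{1-t(r)}<\infty,\qquad\text{for every }\eta>0.
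\end{equation}
This is the notion used in \cite{KS}, with weight $(1-t)^{-1}$. By Fubini's theorem, such a set meets almost every ray from the origin in a set with $\int\dd t/(1-t)<\infty$.
We count an inequality as failing wherever one of its logarithms is undefined or not positive.
\smallskip

In the unit disk, Maci\'a \cite{Macia} answered a question of Grosse-Erdmann \cite{GE} by proving that $M\leq CA\sqrt{\log A}\,L(\log A)$ outside a set of finite logarithmic measure. Here $A=\mu/(1-t)$, and $L$ is a sufficiently regular function with $\int^\infty\dd y/(yL(y))<\infty$. His proof rests on Rosenbloom's probabilistic method \cite{Rosenbloom}.
For entire functions of several variables, the problem was studied by Bitlyan and Gol'dberg \cite{BG}, Schumitzky \cite{Schumitzky}, Gopala Krishna and Nagaraja Rao \cite{GN}, and Fenton \cite{Fenton95,Fenton13}, among others.
For general Reinhardt domains, the closest result is due to Kuryliak and Skaskiv \cite{KS}. For the measure \eqref{eq:measure} it gives
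\begin{equation}\label{eq:KS}
M(f,r)\leq C\frac{\mu(f,r)}{(1-t)^{(n+1)/2}}\Bigl(\log\frac1{1-t}\Bigr)^{n/2+\delta}\Bigl(\log\frac{\mu(f,r)}{1-t}\Bigr)^{n/2+\delta}.
\end{equation}
Our first theorem shows that, on every domain, the loss forced by $\Theta$ is the only one, apart from logarithms.

\begin{theo}\label{thm:general}
Put $A(r)=\mu(f,r)\Theta(r)$.
\begin{enumerate}
\item[(a)] For every $f\not\equiv0$ analytic in $D$ and every $\varepsilon>0$,
\begin{equation}\label{eq:general}
M(f,r)\leq A(r)\bigl(\log\Theta(r)\bigr)^{n/2}\bigl(\log A(r)\bigr)^{n/2+\varepsilon}
\end{equation}
outside a set of finite logarithmic measure.
\item[(b)] On every $D$ there is an $f$ such that, for all $C,a>0$, the bound $M\leq CA(\log\Theta)^a(\log A)^{n/2}$ fails on a set of infinite logarithmic measure.
\item[(c)] On $D=\D^n$ there is an $f$ such that, for all $C>0$, the bound $M\leq CA(\log A)^n$ fails on a set of infinite logarithmic measure.
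\end{enumerate}
\end{theo}

\begin{coro}\label{cor:power}
For every $D$, every $f\not\equiv0$ and every $\varepsilon>0$, we have $M\leq A(\log A)^{n+\varepsilon}$ outside a set of finite logarithmic measure. This statement is false for $\varepsilon=0$.
\end{coro}

On the flat parts of the boundary of the polydisk, \eqref{eq:general} improves \eqref{eq:KS} by the power $(1-t)^{(n-1)/2}$.
When the boundary is curved, the power of $1-t$ in \eqref{eq:KS} is correct. The next theorem removes the factor $(\log\frac1{1-t})^{n/2+\delta}$, which is the analogue of Grosse-Erdmann's question, and determines exactly what must remain.

\begin{theo}\label{thm:test}
Put $A_*(r)=\mu(f,r)(1-t(r))^{-(n+1)/2}$, and let $L$ be positive and nondecreasing on $(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\int^\infty\dd y/(yL(y))<\infty$, then for every $D$ and every $f\not\equiv0$,
\begin{equation}\label{eq:test}
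M(f,r)\leq A_*(r)\bigl(\log A_*(r)\bigr)^{n/2}L\bigl(\log A_*(r)\bigr)^{(n+1)/2}
\end{equation}
outside a set of finite logarithmic measure.
\item[(b)] Suppose that the integral diverges, and that $\partial D$ is $C^2$ and strongly pseudoconvex off the coordinate hyperplanes. Then there is an $f$ for which \eqref{eq:test} fails on a set of infinite logarithmic measure, even with an arbitrary constant on the right.
\end{enumerate}
\end{theo}

In the ball, for example, the last factor can be $(\log\log A_*)^{(n+1)/2+\delta}$ if and only if $\delta>0$.
\smallskip

On the products $\CC^p\times\D^{n-p}$, $0\leq p\leq n$, a different measure is customary. We take $r\in[1,\infty)^p\times[1/e,1)^{n-p}$ and use the \emph{product measure}
\[
\prod_{j\leq p}\frac{\dd r_j}{r_j}\prod_{j>p}\frac{\dd r_j}{1-r_j}.
\]
Here we consider analytic functions $f\not\equiv0$ that depend on each of $z_1,\dots,z_p$.

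\begin{theo}\label{thm:product}
Put
\[
A(r)=\frac{\mu(f,r)}{\prod_{j>p}(1-r_j)}\qquad\text{and}\qquad\beta=\frac{n^2+n-\max\{p,1\}}2.
\]
\begin{enumerate}
\item[(a)] Let $p\geq1$. For every such $f$ there is a set $E$ of finite product measure such that
\[
M(f,r)=o\bigl(A(r)(\log A(r))^\beta\bigr),\qquad\text{as }A(r)\to\infty,\ r\notin E.
\]
Conversely, for each positive function $\omega$ tending to $0$ at infinity, there is an $f$ with $M>\omega(\log A)A(\log A)^\beta$ on a set of infinite product measure.
\item[(b)] Let $p=0$, and let $L$ be positive and nondecreasing. The inequality
\[
M(f,r)\leq A(r)\bigl(\log A(r)\bigr)^\beta L\bigl(\log A(r)\bigr)^{(n+1)/2}
\]
holds for every $f\not\equiv0$ outside a set of finite product measure if and only if
\begin{equation}\label{eq:polytest}
\int^\infty\frac{\dd y}{y\log y\,L(y)}<\infty.
\end{equation}
\end{enumerate}
\end{theo}

For entire functions, the inequality of \cite{GN} (see \cite[Section~1]{KSZ}) reads
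\[
M\leq\mu\Bigl((\log\mu)^n\prod_j(\log r_j)^{n-1}\Bigr)^{1/2+\delta},
\]
and so gives the exponent $n^2/2+\varepsilon$. This drops to $n/2+\varepsilon$ under a growth hypothesis. Part~(a) shows that $n^2/2$ is the true exponent and that, unlike in one variable, the inequality holds at the endpoint.
In the polydisk, the known bound is $M\leq\mu\,\Theta^{1+\delta}(\log A)^{n/2+\delta}$, with examples of size $A(\log A)^{n/2}$ \cite{KSS}. These suggest that $M\leq A(\log A)^{n/2+\varepsilon}$, as in the disk. Part~(b) shows that this is false: the factor $\Theta^\delta$ can be removed, but the exponent then becomes $(n^2+n-1)/2$.
\smallskip

The proofs start from a bound for $M/\mu$ in terms of the covariance determinant of a Khinchin family. The covariance is the Hessian of a convex function, so the integral of its determinant is the volume of a gradient image. This identity is familiar in convex geometry, for instance from Klartag's work \cite{Klartag}.
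We discard the points where the gradient is large and estimate the gradient image of the rest.
For Theorem~\ref{thm:general} this is done in Macbeath regions, whose volume is of order $1/\Theta$.
For Theorem~\ref{thm:test} and for the polydisk we use the supremum of a tangent plane over the domain. In one variable this is the monotone function $H+H'$ of \cite{Macia}.
\smallskip

Section~\ref{sec:preliminaries} collects the tools, Section~\ref{sec:estimates} contains the determinant estimates, and Section~\ref{sec:upper} deduces the upper bounds. Section~\ref{sec:sharp} obtains all the lower bounds from one construction, and ends with a description of $f$ near its points of maximum modulus.

\section{Khinchin families and convexity}\label{sec:preliminaries}

Passing from $f$ to $\sum|a_\alpha|z^\alpha$ preserves $\mu$ and does not decrease $M$. Through Section~\ref{sec:upper} we therefore assume $a_\alpha\geq0$, so that $M(f,r)=f(r)$.
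We write $r=e^x=(e^{x_1},\dots,e^{x_n})$ and $\one=(1,\dots,1)$, and $|Z|$ denotes Lebesgue measure.
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the domain, on $\eta$ and, in the upper bounds, on $f$.

\subsection{Khinchin families and maximum terms}

The Khinchin family of $f$ is given by $\P(X_r=\alpha)=a_\alpha r^\alpha/f(r)$. If $F(x)=\log f(e^x)$, then $X_r$ has mean $\nabla F(x)$ and covariance $\nabla^2F(x)$. In particular, $F$ is convex and nondecreasing in each variable. The following is the standard multivariate form of Rosenbloom's estimate, compare \cite{GN,Schumitzky}.

\begin{lem}\label{lem:atom}
We have $f(r)\leq C_n\,\mu(f,r)\det(I+\nabla^2F(x))^{1/2}$.
\end{lem}

\begin{proof}
Add to $X_r$ an independent vector, uniform on $[0,1)^n$. The sum has density at most $\mu(f,r)/f(r)$ and covariance $Q=\nabla^2F+I/12$. By Markov's inequality it lies, with probability at least $1/2$, in a translate of $\{v:v\cdot Q^{-1}v\leq2n\}$. The volume of this ellipsoid is a constant times $(\det Q)^{1/2}$.
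\end{proof}

\subsection{Exceptional-set lemmas}

If $\psi$ is a convex or monotone $C^1$ function on an interval and $0\leq\psi\leq T$, then $\int|\psi'|\leq2T$. Hence
\begin{equation}\label{eq:line}
|\{|\psi'|>\lambda\}|\leq2T/\lambda.
\end{equation}
If $\nabla^2G$ is positive definite on an open convex set, then $\xi=\nabla G(x)$ is a diffeomorphism onto its image. For Borel sets $Z$ and functions $\psi\geq0$ we thus have
\begin{equation}\label{eq:jacobian}
\int_Z\psi(x)\det\nabla^2G(x)\dd x=\int_{\nabla G(Z)}\psi(x(\xi))\dd\xi.
\end{equation}

For a convex function $\psi$ on $\R^m$, let $S_\psi(y)$ be the least $S\in[1,\infty]$ such that
\[
\psi(y+v)+\psi(y-v)-2\psi(y)\leq S|v|^2,\qquad\text{for all }v\neq0.
\]
This is a Borel function of $y$. If $\theta$ is a subgradient of $\psi$ at $y$, then
\begin{equation}\label{eq:paraboloid}
\psi(y+v)\leq\psi(y)+\theta\cdot v+S_\psi(y)|v|^2.
\end{equation}
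The next lemma is a version of the rolling-ball estimate of Sch\"utt and Werner \cite{SW}.

\begin{lem}\label{lem:rolling}
If $\psi$ is convex and Lipschitz on $\R^m$ and $Y$ is a cube, then $|\{y\in Y:S_\psi(y)>S\}|\leq C/S$, where $C$ depends only on the dimensions of $Y$ and the Lipschitz constant.
\end{lem}

\begin{proof}
Restrict the positive measure $\Delta\psi$ to the $2$-neighbourhood of $Y$. Testing against a cutoff shows that this restriction has mass at most $C$. Let $\mathcal M$ be its Hardy--Littlewood maximal function, and fix $y\in Y$.
By Jensen's formula, $e(v)=\psi(y+v)+\psi(y-v)-2\psi(y)$ has mean at most $C\rho^2\mathcal M(y)$ on the ball $|v|\leq\rho$, for $\rho\leq2$.
Since $e$ is convex, $e(v)$ is at most the mean of $e$ on the ball with centre $v$ and radius $|v|$. Since $e\geq0$, this gives $e(v)\leq C|v|^2\mathcal M(y)$ for $|v|\leq1$.
For $|v|>1$ the Lipschitz condition gives $e(v)\leq C|v|^2$. Thus $S_\psi\leq C(1+\mathcal M)$, and the weak maximal inequality applies.
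\end{proof}

\subsection{The geometric series of a domain}

The set $\Omega=\{x:e^x\in D\}$ is open, convex, and stable under decreasing any coordinate. Put
\[
d(x)=-\log t(e^x)=\sup\{s:x+s\one\in\Omega\}\qquad\text{and}\qquad\ell(Z)=\int_Z\frac{\dd x}{d(x)}.
\]
Fix a small $\eta>0$. On the bounded set $\Omega_\eta=\Omega\cap[\log\eta,\infty)^n$, the measure in \eqref{eq:measure} is comparable to $\ell$. Integration along lines parallel to $\one$ gives
\begin{equation}\label{eq:layers}
\ell(K_N)\lesssim N,\qquad\text{where }K_N=\{x\in\Omega_\eta:d(x)\geq e^{-N}\},\quad N\geq1.
\end{equation}
So it is enough to prove the upper bounds where $d$ is small.
\smallskip

Let $\chi(\alpha)=\sup_{y\in\Omega}\alpha\cdot y$. For $x\in\Omega$ define
\[
P_x=\{\alpha\in\R^n:\chi(\alpha)-\alpha\cdot x\leq1\}\qquad\text{and}\qquad B_x=(\Omega-x)\cap(x-\Omega).
\]
The set $P_x$ is the polar of $\Omega-x$. It is a convex body in $[0,\infty)^n$ containing $0$. The set $B_x$ is the open unit ball of the norm $\|v\|_x=\max_{\alpha\in P_x}|\alpha\cdot v|$, and $\|\one\|_x=1/d(x)$.
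Since $D$ is bounded, there is an $\eta'>0$ with $x+B_x\subset\Omega_{\eta'}$ for all $x\in\Omega_\eta$.
The sets $x+B_x$ are the Macbeath regions of $\Omega$. Part~(a) below and the covering argument after it are classical, see \cite{ELR}.

\begin{lem}\label{lem:theta}
\textup{(a)} If $\|y-x\|_x\leq1/2$, then $\frac12B_x\subset B_y\subset\frac32B_x$, and hence $\frac12d(x)\leq d(y)\leq\frac32d(x)$.

\textup{(b)} For $x\in\Omega_\eta$ we have $\Theta(e^x)\asymp|P_x|\asymp|B_x|^{-1}$ and $d(x)^{-1}\lesssim\Theta(e^x)\lesssim d(x)^{-n}$.
\end{lem}

\begin{proof}
(a) Write $y=x+w/2$ with $\|w\|_x\leq1$. If $v\in B_x$, then $y\pm v/2\in x+B_x\subset\Omega$. If $v\in B_y$, then $x\pm\frac23v=\frac23(y\pm v)+\frac13(x-w)\in\Omega$.

(b) The function $\chi(\alpha)-\alpha\cdot x$ is the gauge of $P_x$, so
\begin{equation}\label{eq:laplace}
\int_{[0,\infty)^n}e^{\alpha\cdot x-\chi(\alpha)}\dd\alpha=n!\,|P_x|.
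\end{equation}
The sum of the integrand over all multi-indices is $\Theta(e^x)$. The gauge is subadditive and is bounded on $[0,1]^n$, uniformly for $x\in\Omega_\eta$. Rounding the coordinates of $\alpha$ down gives $\Theta\lesssim|P_x|$, and rounding them up gives $|P_x|\lesssim\Theta$.

The polar of $B_x$ is the convex hull of $P_x\cup(-P_x)$, which lies between $P_x$ and $P_x-P_x$. John's ellipsoid theorem therefore gives $|P_x||B_x|\asymp1$.
Finally, $P_x\subset[0,1/d]^n$, and $P_x$ contains $0$, a fixed multiple of each coordinate vector, and a point with $\alpha\cdot\one=1/d$. This proves the last two bounds.
\end{proof}

Since $\mu\gtrsim1$ on $\Omega_\eta$, it follows that, for small $d$,
\begin{equation}\label{eq:logs}
\log(1/d)\asymp\log\Theta\lesssim\log A.
\end{equation}

\begin{lem}\label{lem:cover}
For $N\geq1$, the set $K_N$ is covered by finitely many sets $Q_i=x^i+\frac12B_{x^i}$, with $x^i\in K_N$ and
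\begin{equation}\label{eq:cover}
\sum_i\frac{|B_{x^i}|}{d(x^i)}\lesssim N.
\end{equation}
For each $i$ there is a basis $v_1=d(x^i)\one,v_2,\dots,v_n$ such that $|\det(v_1,\dots,v_n)|\asymp|B_{x^i}|$ and the coordinates of any vector $v$ have modulus at most $n\|v\|_{x^i}$.
\end{lem}

\begin{proof}
Take a maximal family in $K_N$ for which the sets $x^i+\frac18B_{x^i}$ are disjoint. It is finite by Lemma~\ref{lem:theta}(b). Lemma~\ref{lem:theta}(a) and \eqref{eq:layers}, applied with $\eta'$, give \eqref{eq:cover}.
If $x\in K_N$, then $x+\frac18B_x$ meets some $x^i+\frac18B_{x^i}$, say at $y$. Then $B_x\subset2B_y\subset3B_{x^i}$, so $x\in Q_i$.

The vector $v_1$ has norm $1$. Choose $v_2,\dots,v_n$ of norm at most $1$ maximizing $|\det(v_1,\dots,v_n)|$. If $v=\sum c_jv_j$, Cramer's rule gives $|c_j|\leq\|v\|_{x^i}$ for $j\geq2$, and then $|c_1|\leq n\|v\|_{x^i}$. Since the closed unit ball contains every $\pm v_j$, the volume estimate follows.
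\end{proof}

\section{General estimates for the covariance determinant}\label{sec:estimates}

\subsection{Bounded domains}

Put $G(x)=F(x)+\sum_je^{x_j}+C_0$, with $C_0$ chosen so that $G\geq1$ on $\Omega_{\eta'}$. The Hessian of $G$ is positive definite and its partial derivatives are positive. By Lemma~\ref{lem:atom},
\begin{equation}\label{eq:reduction}
f\lesssim\mu\,(\det\nabla^2G)^{1/2}\qquad\text{and}\qquad G=\log f+O(1)\qquad\text{on }\Omega_\eta.
\end{equation}
Write $q=\one\cdot\nabla G$ and $Z_T=\{x\in\Omega_\eta:G(x)\leq T\}$. Integrating along lines parallel to $\one$, we get $\int_{Z_T}q\dd x\lesssim T$. Therefore
\begin{equation}\label{eq:radial}
\ell(\{x\in Z_T:qd>\lambda\})\lesssim T/\lambda.
\end{equation}

\begin{propo}\label{prop:general}
For $T,N,\Lambda\geq1$,
\[
\ell\bigl(\{x\in Z_T\cap K_N:\det\nabla^2G>\Theta^2T^nN^n\Lambda^{n+1}\}\bigr)\lesssim1/\Lambda.
\]
\end{propo}

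\begin{proof}
By \eqref{eq:radial} we may discard the points with $qd>T\Lambda$. Fix a set $Q_i$ of Lemma~\ref{lem:cover}, with its basis, and write $B=B_{x^i}$.
For $j\geq2$, apply \eqref{eq:line} on the lines parallel to $v_j$ in the convex set $Q_i\cap\{G\leq T\}$. The points of this set with $|v_j\cdot\nabla G|>TN\Lambda$ have volume $O(|B|/(N\Lambda))$.

At the remaining points, $\nabla G$ lies in
\[
\{\xi:|\xi\cdot v_1|\leq2T\Lambda,\ |\xi\cdot v_j|\leq TN\Lambda\text{ for }j\geq2\},
\]
which has volume $O(T^n\Lambda^nN^{n-1}/|B|)$. Also $\Theta\asymp1/|B|$ on $Q_i\cap\Omega_\eta$. By \eqref{eq:jacobian}, the remaining points of the set in the statement have volume at most a constant times
\[
\frac{|B|^2}{T^nN^n\Lambda^{n+1}}\cdot\frac{T^n\Lambda^nN^{n-1}}{|B|}=\frac{|B|}{N\Lambda}.
\]
Divide by $d\asymp d(x^i)$ and sum with \eqref{eq:cover}.
\end{proof}

The factor $N^n$ comes from treating the sets $Q_i$ separately. The next estimate avoids it. We use the coordinates $s=x_n$ and $y_j=x_j-x_n$, $j<n$, which have Jacobian $1$.
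In these coordinates, a nonempty open convex subset of $\Omega$ that is stable under decreasing each $x_j$ has the form $\{s<-\psi(y)\}$, where $\psi$ is convex on $\R^{n-1}$ and $1$-Lipschitz for the maximum norm. We write
\begin{equation}\label{eq:graph}
\Omega=\{s<-g(y)\},\qquad\text{so that}\qquad d=-g(y)-s.
\end{equation}

\begin{propo}\label{prop:curved}
For $T,\Lambda\geq1$,
\[
\ell\bigl(\{x\in Z_T:\det\nabla^2G>d^{-n-1}T^n\Lambda^{n+1}\}\bigr)\lesssim1/\Lambda.
\]
\end{propo}

\begin{proof}
In the coordinates $(y,s)$, the gradient of $G$ is $q(\theta,1)$, with $\theta=\theta(x)\in[0,1]^{n-1}$. Let $Y$ be a closed cube containing the projection of $\Omega_\eta$, and put
\[
g^*(\theta)=\max_{y\in Y}(\theta\cdot y-g(y)),\qquad R(\theta)=S_{g^*}(\theta),\qquad\delta(x)=g^*(\theta)-\theta\cdot y-s.
\]
The function $g^*$ is convex and Lipschitz, so $\log R$ is integrable on $[0,1]^{n-1}$ by Lemma~\ref{lem:rolling}. As $\nabla G$ is a diffeomorphism, the points $x$ with $R(\theta(x))=\infty$ form a null set, which we ignore. On $\Omega_\eta$ we have $\delta\geq d$.
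\smallskip

\emph{Step 1: comparison of $\delta$ and $d$.}
Let $x=(y,s)\in\Omega_\eta$ and $\tau=G(x)$, and write $\{G<\tau\}=\{s<-g_\tau(y)\}$. Then $g_\tau\geq g$, $g_\tau(y)-g(y)=d(x)$, and $\theta$ is a subgradient of $g_\tau$ at $y$. We claim that
\begin{equation}\label{eq:delta}
\delta(x)\leq17\,S\,R\,d(x),\qquad\text{where }S=S_{g_\tau}(y),\quad R=R(\theta).
\end{equation}
We may assume $S<\infty$. Let $z\in Y$ attain the maximum defining $g^*(\theta)$, and put
\[
\Delta=\delta-d=g(y)-g(z)-\theta\cdot(y-z).
\]
Since $z$ is a subgradient of $g^*$ at $\theta$, \eqref{eq:paraboloid} gives, for every $v$,
\[
g(y)\geq(\theta+v)\cdot y-g^*(\theta+v)\geq\theta\cdot y-g^*(\theta)+v\cdot(y-z)-R|v|^2.
\]
Optimizing in $v$ yields $|y-z|^2\leq4R\Delta$. For $\gamma>0$, convexity of $g$ and \eqref{eq:paraboloid} for $g_\tau\geq g$ give
\[
g(y)+\gamma\bigl(g(y)-g(z)\bigr)\leq g\bigl(y+\gamma(y-z)\bigr)\leq g_\tau(y)+\gamma\,\theta\cdot(y-z)+S\gamma^2|y-z|^2.
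\]
Hence $\gamma\Delta\leq d+4SR\gamma^2\Delta$. The choice $\gamma=1/(8SR)$ gives $\Delta\leq16SRd$, proving \eqref{eq:delta}.
\smallskip

\emph{Step 2: the discarded points.}
Put $\sigma=(\delta/(Rd))^{1/2}$. Substituting $\tau=G(y,s)$ for $s$ and using \eqref{eq:delta} and Lemma~\ref{lem:rolling}, we obtain
\[
\int_{Z_T}q\sigma\dd x\leq\int_{G(Z_T)}\int_Y\bigl(17S_{g_\tau}(y)\bigr)^{1/2}\dd y\dd\tau\lesssim T.
\]
Let $\lambda=T\Lambda$, and let $Z'$ be the set of points of $Z_T$ with $qd\leq\lambda$ and $qd\sigma\leq\lambda$. The last estimate and \eqref{eq:radial} give $\ell(Z_T\setminus Z')\lesssim1/\Lambda$.

On $Z'$ we have $d/\delta\leq\min\{1,\lambda/(q\delta),\lambda^2R/(q\delta)^2\}$. Put $U=G+q\delta$. This is the supremum, over the part of $\Omega$ above $Y$, of the tangent plane of $G$ at $x$. If $U\geq2\lambda$, then $q\delta\geq U/2$, because $G\leq\lambda$. Hence, on all of $Z'$,
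\begin{equation}\label{eq:Psi}
\frac d\delta\leq\Psi_\theta(U):=\min\Bigl\{1,\frac{2\lambda}U,\frac{4\lambda^2R}{U^2}\Bigr\},\qquad\text{and}\qquad\int_0^\infty\Psi_\theta(U)\dd U=2\lambda(2+\log R).
\end{equation}

\emph{Step 3: the gradient image.}
For fixed $\theta$ and $q>0$, put
\[
b_\theta(q)=\inf_{(y',s')\in\Omega_\eta}\bigl[G(y',s')+q\bigl(g^*(\theta)-\theta\cdot y'-s'\bigr)\bigr].
\]
This function of $q$ is nonnegative, nondecreasing and concave. If $q(\theta,1)=\nabla G(x)$ with $x\in Z'$, the infimum is attained at $x$. Thus $b_\theta(q)=U(x)$, and $b_\theta'(q)=\delta(x)$ whenever the derivative exists. By \eqref{eq:Psi},
\[
d^nq^{n-1}\leq\lambda^{n-1}d\leq\lambda^{n-1}\Psi_\theta(b_\theta(q))\,b_\theta'(q).
\]
For $\xi=q(\theta,1)$ we have $\dd\xi=q^{n-1}\dd q\dd\theta$. So \eqref{eq:jacobian} gives
\[
\int_{Z'}d^n\det\nabla^2G\dd x\leq2\lambda^n\int_{[0,1]^{n-1}}\bigl(2+\log R(\theta)\bigr)\dd\theta\lesssim\lambda^n.
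\]
The left side equals $\int_{Z'}d^{n+1}\det\nabla^2G\dd\ell$. Since $\lambda^n/(T^n\Lambda^{n+1})=1/\Lambda$, Markov's inequality completes the proof.
\end{proof}

\subsection{Products of planes and disks}\label{subsec:product}

Now let $f$ be as in Theorem~\ref{thm:product}. Put $u_j=x_j$ for $j\leq p$ and $u_j=-\log|x_j|$ for $j>p$. Then $u$ ranges over $[0,\infty)^n$, and the product measure is comparable to $\dd u$. In this setting $|\cdot|$ denotes measure in $u$, while gradients and Hessians are taken in $x$. Define
\[
G=F+\sum_{j>p}u_j+C_0,\qquad\widehat G=G+\frac12\sum_{j\leq p}x_j^2,\qquad J=\det\nabla^2\widehat G\,\prod_{j>p}x_j^2,\qquad w_j=\frac{\partial G}{\partial u_j}.
\]
The function $G$ is convex in $x$, all $w_j$ are nonnegative, and $w_j\geq1$ for $j>p$.
For $j\leq p$, some term of $f$ contains $z_j$, so $F\geq x_j-O(1)$. We may thus choose $C_0$ so that $G\geq\max\{1,u_1,\dots,u_n\}$. Then $Z_T=\{u:G\leq T\}$ lies in $[0,T]^n$.
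Since $\nabla^2\widehat G\geq I+\nabla^2F$, Lemma~\ref{lem:atom} gives
\begin{equation}\label{eq:fJ}
f\lesssim A\sqrt J.
\end{equation}

\begin{lem}\label{lem:box}
Let $T\geq2$ and $T\leq\lambda_j\leq T^{n+2}$. If $Z'=\{u\in Z_T:w_j\leq\lambda_j\text{ for all }j\}$, then
\[
\int_{Z'}J\dd u\lesssim\lambda_1\cdots\lambda_n\,T^{2\beta-n^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:jacobian}, the integral equals $\int\prod_{j>p}|x_j|\dd\xi$, taken over $\nabla\widehat G(Z')$. For $j\leq p$ we have $0\leq\xi_j\leq2\lambda_j$. For $j>p$ we have $1\leq\xi_j\leq\lambda_je^T$ and $|x_j|\leq\lambda_j/\xi_j$, so this variable contributes $O(\lambda_jT)$. The result is $O(\lambda_1\cdots\lambda_nT^{n-p})$, which is the assertion when $p\geq1$.

For $p=0$ we must save a factor $T$. Let $\lambda_i$ be the largest $\lambda_j$, and put
\[
b(\xi)=\inf\{G(x)-\xi\cdot x:x\in[-1,0)^n\},\qquad\xi\in[0,\infty)^n.
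\]
This function is nonnegative, concave and nondecreasing in $\xi_i$. On $\nabla G(Z')$ we have $b=G+\sum_jw_j\leq(n+1)\lambda_i$, and $\partial b/\partial\xi_i=|x_i|$ wherever the derivative exists. So $\int|x_i|\dd\xi_i\leq(n+1)\lambda_i$ on each line. The other $n-1$ variables are treated as before.
\end{proof}

\begin{propo}\label{prop:slab}
Put $E(T,\Lambda)=\{u\in Z_T:J>T^{2\beta}\Lambda^{n+1}\}$. Let $T\geq2$, $T^{-1/3}\leq\Lambda\leq T$ and $1/T\leq\varepsilon\leq1$. If every point of $Z_T$ has a coordinate $u_i\leq\varepsilon T$, then $|E(T,\Lambda)|\lesssim\varepsilon^{1/3}/\Lambda$.
\end{propo}

\begin{proof}
Fix $i$ and work in the slab $u_i\leq\varepsilon T$. Put $a=(n-1)/(n+1)\geq1/3$, $\lambda_i=T^n\Lambda\varepsilon^{-a}$, and $\lambda_j=\varepsilon\lambda_i$ for $j\neq i$. These numbers lie in $[T,T^{n+2}]$.
By \eqref{eq:line}, each set $\{w_j>\lambda_j\}$ meets $Z_T$ and the slab in measure $O(T^n/\lambda_i)=O(\varepsilon^a/\Lambda)$.
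By Lemma~\ref{lem:box}, the rest of $E(T,\Lambda)$ in the slab has measure at most a constant times $\varepsilon^{n-1}\lambda_i^nT^{-n^2}\Lambda^{-n-1}=\varepsilon^a/\Lambda$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(a)}]
Fix $\eta$. Remove the sets of Proposition~\ref{prop:general} with $T=2^k$, $N=2^j$ and $\Lambda=k^3$, for $1\leq j\leq k$. Their total measure is finite.
Let $x\in\Omega_\eta$ be a remaining point with $d$ small. Let $N$ and $T$ be the least powers of $2$ with $N\geq\log(1/d)$ and $T\geq\max\{G(x),N\}$. By \eqref{eq:reduction},
\[
f\lesssim A\,(TN)^{n/2}(\log T)^{3(n+1)/2}.
\]
Taking logarithms gives $G\leq\log A+O(\log T)$. By \eqref{eq:logs}, $N\lesssim\log\Theta\lesssim\log A$. Hence $T\lesssim\log A+\log T$, and so $T\lesssim\log A$. This proves \eqref{eq:general} for small $d$.
\end{proof}

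The inequality in Corollary~\ref{cor:power} follows from this and \eqref{eq:logs}. Its failure for $\varepsilon=0$ is Theorem~\ref{thm:general}(c).

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(a)}]
Since $\sum1/L(2^k)<\infty$, we can choose $\Lambda_k\in[1,k^2]$ with $\Lambda_k=o(L(2^{k-2}))$ and $\sum1/\Lambda_k<\infty$. Remove the sets of Proposition~\ref{prop:curved} with $T=2^k$ and $\Lambda=\Lambda_k$. At a remaining point of $\Omega_\eta$ with $2^{k-1}<G\leq2^k$,
\[
f\lesssim A_*\,2^{kn/2}\Lambda_k^{(n+1)/2}.
\]
For large $k$ this forces $\log A_*\geq2^{k-1}-O(k)\geq2^{k-2}$, and \eqref{eq:test} follows. Where $G$ is bounded, so is $f$, and \eqref{eq:test} holds for small $d$ because $A_*\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:product}]
Suppose that $2^{k-1}<G(u)\leq2^k$ and $u\notin E(2^k,\Lambda)$, where $\Lambda\leq2^k$. By \eqref{eq:fJ}, $F\leq\log A+O(k)$. Also $\sum_{j>p}u_j\leq\log A+O(1)$. For large $k$ we conclude that
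\begin{equation}\label{eq:absorb}
\log A\geq2^{k-3}\qquad\text{and}\qquad f\lesssim A(\log A)^\beta\Lambda^{(n+1)/2}.
\end{equation}
Each $Z_T$ has finite measure, so it remains to sum the measures of the sets $E(2^k,\Lambda)$ over large $k$. The point is that a large gradient at one scale confines the following sets $Z_T$ to thin slabs.
\smallskip

\emph{The case $p\geq1$.} Fix $\Lambda\in(0,1)$. Call $k$ steep if, for some $i\leq p$, we have $w_i>2^k$ at a point of $Z_{2^k}$.
If $k$ is not steep, take $T=2^k$, $\lambda_j=T$ for $j\leq p$, and $\lambda_j=k^2T^n$ for $j>p$. Then \eqref{eq:line} and Lemma~\ref{lem:box} give the summable bound
\[
|E(2^k,\Lambda)|\lesssim k^{-2}+k^{2n}2^{-kp(n-1)}\Lambda^{-n-1}.
\]

Suppose that $k$ is steep, and put $T_0=2^k$. If all coordinates of $u$ are at least $T_0$, the tangent plane inequality at the steep point gives $G(u)\geq T_0(u_i-T_0)$. So, for any $T$, each point of $Z_T$ has a coordinate at most $T_0+T/T_0$.
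List the steep indices as $k_1<k_2<\cdots$, and take $T=2^{k_m}$ and $T_0=2^{k_{\lceil m/2\rceil}}$. For large $m$, Proposition~\ref{prop:slab} applies with $\varepsilon=3\cdot2^{-m/2}$. The measures are again summable.

As $\Lambda$ is arbitrary, \eqref{eq:absorb} shows that the set $E_j$ where $M\leq A(\log A)^\beta/j$ fails has finite measure for every $j\geq1$. Choose $A_j$ with $|E_j\cap\{A>A_j\}|\leq2^{-j}$, and let $E$ be the union of these intersections.
\smallskip

\emph{The case $p=0$.} Let $I_m$ be the set of integers $k$ with $(5/4)^m\leq k<(5/4)^{m+1}$. By \eqref{eq:polytest} we can choose $\Lambda_m\in[1,m^2]$ with
\[
\Lambda_m=o\bigl(L(2^{(5/4)^m-3})\bigr)\qquad\text{and}\qquad\sum_m1/\Lambda_m<\infty.
\]
By \eqref{eq:absorb}, it suffices to prove $\sum_m\sum_{k\in I_m}|E(2^k,\Lambda_m)|<\infty$.
Now call $k$ steep if some $w_i$ exceeds $2^{3k/2}$ at a point of $Z_{2^k}$. If $k$ is not steep, Lemma~\ref{lem:box} gives $|E(2^k,\Lambda_m)|\lesssim2^{k(3n/2-n^2)}\leq2^{-k}$.

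Let $k_0$ be the first steep index in $I_m$, if there is one, and let $x^0$ be a corresponding point. If all $u_j\geq2^{k_0+1}$, then $x_j-x_j^0\geq|x_j^0|/2$ for all $j$, and convexity gives $G(u)>2^{3k_0/2-1}$.
For large $m$, every $k\in I_m$ satisfies $k\leq3k_0/2-1$. So for $k\in I_m$ with $k\geq k_0$, Proposition~\ref{prop:slab} applies with $\varepsilon=\min\{1,2^{k_0+1-k}\}$. The steep indices in $I_m$ therefore contribute $O(1/\Lambda_m)$.
\end{proof}

\section{The leading exponents and an extension}\label{sec:sharp}

\subsection{A general construction}

In this subsection $\Omega$ is the logarithmic image of $D$ or of $\CC^p\times\D^{n-p}$. We construct polynomials that have many nearly maximal terms on a thin shell around a convex hypersurface.

\begin{lem}\label{lem:block}
Let $\varphi$ be convex on $\Omega$ and nondecreasing in each variable. Let $0<h\leq1$ and $T\geq K\geq1$, and let $\Sigma$ be a compact subset of $\{h\leq\varphi\leq2h\}$.
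Suppose that for each $x\in\Sigma$ there is a symmetric matrix $H=H(x)$ with $(T/h)H\geq n(K+2)^2I$, such that the ellipsoid $\{x+v:v\cdot Hv\leq1\}$ lies in $\Omega$, and $\varphi$ is $C^2$ with $K^{-1}H\leq\nabla^2\varphi\leq KH$ on it. Put
\[
\Phi=T\Bigl(\frac{\max\{\varphi,0\}}h\Bigr)^2\qquad\text{and}\qquad W=\Bigl(\frac{T^n}{h^{n+1}}\,(\nabla\varphi\cdot H^{-1}\nabla\varphi)\det H\Bigr)^{1/2}.
\]
Then there is a polynomial $f_0$ with nonnegative coefficients such that:
\begin{enumerate}
\item[(i)] $\log\mu(f_0,e^x)\leq\Phi(x)$ on $\Omega$;
\item[(ii)] $\log\mu(f_0,e^x)\geq\Phi(x)-1$ and $f_0(e^x)\geq c(n,K)W(x)e^{\Phi(x)}$ on $\Sigma$;
\item[(iii)] each nonzero term of $f_0(e^x)$ is at least $1$ at some point of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in\Sigma$. Put $\xi=\nabla\varphi(x)$, $a=T/h$, $b=T/h^2$, $Q=aH+b\,\xi\xi^{\mathsf T}$ and $|v|_Q^2=v\cdot Qv$. Let
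\[
e(v)=\varphi(x+v)-\varphi(x)-\xi\cdot v\qquad\text{and}\qquad\rho(v)=\Phi(x+v)-\Phi(x)-\nabla\Phi(x)\cdot v.
\]
Suppose $|v|_Q\leq1$. Then $v\cdot Hv\leq1/a\leq1$, so $v\cdot Hv/(2K)\leq e\leq K/(2a)$. As $T\geq K$, this gives $be^2\leq ae$. Also $|\xi\cdot v|\leq h$, so $\varphi(x+v)\geq0$ and
\[
\rho(v)=b(\xi\cdot v+e)^2+2b\varphi(x)e\geq b(\xi\cdot v+e)^2+2ae.
\]
It follows that $b(\xi\cdot v)^2\leq2\rho(v)$ and $a\,v\cdot Hv\leq K\rho(v)$. Thus $\rho(v)\geq\gamma|v|_Q^2$, with $\gamma=1/(K+2)$.
By convexity, $\rho(v)\geq\gamma|v|_Q-1$ whenever $x+v\in\Omega$.

Consequently, every $\alpha$ in the ellipsoid $\mathcal E=\{\nabla\Phi(x)+\gamma Q^{1/2}w:|w|\leq1\}$ satisfies
\begin{equation}\label{eq:subgradient}
\Phi(y)\geq\Phi(x)+\alpha\cdot(y-x)-1,\qquad\text{for all }y\in\Omega.
\end{equation}
Letting one coordinate of $y$ tend to $-\infty$, we see that \eqref{eq:subgradient} forces $\alpha\in[0,\infty)^n$.
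The semiaxes of $\mathcal E$ are at least $\sqrt n$. So the unit cubes centred at its lattice points cover the concentric ellipsoid of half the size, and there are at least $2^{-n}|\mathcal E|$ such points. Moreover,
\[
\det Q=a^n\Bigl(1+\frac ba\,\xi\cdot H^{-1}\xi\Bigr)\det H\geq W(x)^2.
\]

Let $f_0=\sum c_\alpha z^\alpha$, where $\log c_\alpha=\inf_{y\in\Omega}(\Phi(y)-\alpha\cdot y)$ and $\alpha$ runs over the multi-indices satisfying \eqref{eq:subgradient} for some $x\in\Sigma$. There are finitely many, because $\Phi$ is bounded near $\Sigma$. Property (i) is immediate. Inequality \eqref{eq:subgradient} says that $c_\alpha e^{\alpha\cdot x}\geq e^{\Phi(x)-1}$, which gives (ii) and (iii).
\end{proof}

\begin{lem}\label{lem:glue}
Let $f_k$ be the polynomials of Lemma~\ref{lem:block} for data $(\varphi_k,h_k,T_k,\Sigma_k)$ with a common $K$. Suppose that at each $x\in\Omega$ we have $\varphi_k(x)\leq0$ for large $k$, and that on $\Sigma_k$
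\[
\varphi_j\leq0\quad\text{for }j>k,\qquad\text{and}\qquad\log\mu(f_j,e^x)\leq T_k\quad\text{for }j<k.
\]
Then the $\Sigma_k$ are disjoint, and there is an analytic function $f$ on the domain such that
\[
T_k-1\leq\log\mu(f,e^x)\leq4T_k\qquad\text{and}\qquad M(f,e^x)\gtrsim W_k(x)\,\mu(f,e^x)\qquad\text{on }\Sigma_k.
\]
\end{lem}

\begin{proof}
Let each coefficient of $f$ be the supremum of the corresponding coefficients of the $f_k$. By (i), $\mu(f,e^x)=\sup_k\mu(f_k,e^x)$ is finite on $\Omega$, so $f$ converges by Abel's lemma. On $\Sigma_k$ we have $T_k\leq\Phi_k\leq4T_k$, $\log\mu(f,e^x)\leq\Phi_k(x)$ and $f\geq f_k$. Now apply (ii).
\end{proof}

\subsection{Bounded domains}

The lower bound on an arbitrary domain uses the level sets of $\log|P_x|$, the universal barrier of Nesterov and Nemirovskii \cite{NN}.

\begin{propo}\label{prop:lower}
Let $1\geq h_1\geq h_2\geq\cdots>0$ with $\sum h_k=\infty$. Put $T_k=25^kT_0$, where $T_0=T_0(D,\eta)$ is large. There are $f$ analytic in $D$ and disjoint sets $\Sigma_k\subset\Omega_\eta$ with $\ell(\Sigma_k)\gtrsim h_k$ such that, on $\Sigma_k$ and for large $k$,
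\[
\log\Theta=3\sum_{j\leq k}h_j+O(1),\qquad\frac{T_k}2\leq\log A\leq5T_k,\qquad M\gtrsim\frac{A(\log A)^{n/2}}{h_k^{(n+1)/2}}.
\]
\end{propo}

\begin{proof}
Let $\varphi(x)=\log|P_x|$. By \eqref{eq:laplace}, $\varphi$ is smooth, convex and nondecreasing in each variable. Its gradient and Hessian are the mean and covariance of the density proportional to $e^{\alpha\cdot x-\chi(\alpha)}$.
This is the density of $\Gamma V$, where $V$ is uniform on $P_x$ and $\Gamma$ is independent with density $\tau^ne^{-\tau}/n!$.

For $v\neq0$, the range of $v\cdot V$ is an interval of length at least $\|v\|_x$ contained in $[-\|v\|_x,\|v\|_x]$. Comparing $P_x$ with the cones over a section shows that the density of $v\cdot V$ is at most $n/\|v\|_x$. Since also $\one\cdot V\geq0$, we obtain
\[
v\cdot\nabla^2\varphi(x)v\asymp\|v\|_x^2\qquad\text{and}\qquad\one\cdot\nabla\varphi(x)\asymp\|\one\|_x=1/d(x),
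\]
with constants depending only on $n$.
Take $H=C\nabla^2\varphi(x)$, with $C=C(n)$ so large that $v\cdot Hv\leq1$ implies $\|v\|_x\leq1/2$. Lemma~\ref{lem:theta}(a) gives the Hessian comparison of Lemma~\ref{lem:block}. On $\Omega_\eta$ we have $H\gtrsim I$, $\det H\asymp|B_x|^{-2}\asymp\Theta^2$, and
\[
\nabla\varphi\cdot H^{-1}\nabla\varphi\geq\frac{(\one\cdot\nabla\varphi)^2}{\one\cdot H\one}\gtrsim1.
\]

Let $c_1$ exceed the maximum of $\varphi$ on some closed ball in $\Omega_\eta$. Put $c_{k+1}=c_k+3h_k$, $\varphi_k=\varphi-c_k$ and $\Sigma_k=\{x\in\Omega_\eta:h_k\leq\varphi_k\leq2h_k\}$.
Since $\varphi\to\infty$ as $d\to0$ in $\Omega_\eta$, the set $\Sigma_k$ is compact, and each ray from the ball in the direction $\one$ crosses it. Along such a ray $\dd\varphi\asymp\dd s/d$, so $\ell(\Sigma_k)\gtrsim h_k$.
On $\Sigma_k$ we have $\varphi_j\leq0$ for $j>k$, and $\Phi_j\leq T_j(3(k-j)+2)^2\leq T_k$ for $j<k$. As $c_k\to\infty$, Lemma~\ref{lem:glue} applies. Together with $\log\Theta=\varphi+O(1)$, it gives all the assertions.
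\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(b)} and \textup{(c)}]
For (b), take $h_k=1/k$ in Proposition~\ref{prop:lower}. On $\Sigma_k$ we have $\log\Theta=O(\log k)$, while $M\gtrsim k^{(n+1)/2}A(\log A)^{n/2}$.

For (c), we have $\Omega=(-\infty,0)^n$. Take $h_k=1/k$ and
\[
\varphi_k=-\log|x_1|+T_k\sum_{j\geq2}e^{x_j}-nT_k,\qquad\Sigma_k=\{h_k\leq\varphi_k\leq2h_k,\ x_2,\dots,x_n\in[-2,-1]\}.
\]
For large $T_k$, on $\Sigma_k$ we have $d=|x_1|$, $\Theta\asymp1/|x_1|$ and $\log\Theta\asymp T_k$. In particular, $\ell(\Sigma_k)=h_k$.
Lemma~\ref{lem:block} applies with $H=\operatorname{diag}(4/x_1^2,T_k,\dots,T_k)$. Here $\nabla\varphi_k\cdot H^{-1}\nabla\varphi_k\asymp T_k$, so $W_k\asymp\Theta\,T_k^n\,k^{(n+1)/2}$.
Polynomials are bounded in $\D^n$, so the hypotheses of Lemma~\ref{lem:glue} hold if $T_k$ increases fast enough. Then $\log A\asymp T_k$ and $M\gtrsim k^{(n+1)/2}A(\log A)^n$ on $\Sigma_k$.
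\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(b)}]
The hypothesis on $\partial D$ means that the function $g$ in \eqref{eq:graph} is $C^2$ with positive definite Hessian. Hence, on $\Omega_\eta$,
\[
|B_x|=\int_{\R^{n-1}}\max\{0,\,2d+2g(y)-g(y+v)-g(y-v)\}\dd v\asymp d^{(n+1)/2},
\]
and $A\asymp A_*$. The numbers $a_k=1/L(6T_k)$ are nonincreasing and have divergent sum. By the Abel--Dini theorem, the same holds for $h_k=a_k/(a_1+\dots+a_k)$. Since $h_kL(6T_k)\to0$, Proposition~\ref{prop:lower} gives the required $f$.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:product}]
We use the variables $u_j$ of Section~\ref{subsec:product}. For large $R$, $T\geq R$ and $0<\kappa\leq1$, put $h=\kappa R^{1-n}$ and
\[
\varphi=\frac1R\sum_{j\leq p}\max\{x_j,0\}^2+\sum_{j>p}u_j-5nR,\qquad\Sigma=\{h\leq\varphi\leq2h,\ u_1\geq0,\ u_2,\dots,u_n\in[R,2R]\}.
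\]
On $\Sigma$ we have $R\leq u_1\lesssim R$ and $\partial\varphi/\partial u_1\asymp1$. So $|\Sigma|\asymp\kappa$.
Lemma~\ref{lem:block} applies with the diagonal matrix $H$ whose entries are $1/R$ for $j\leq p$ and $4/x_j^2$ for $j>p$. The quantity $\nabla\varphi\cdot H^{-1}\nabla\varphi$ is of order $R$ if $p\geq1$, and of order $1$ if $p=0$. Hence
\[
W^2\asymp T^nR^{2\beta-n}\kappa^{-n-1}\prod_{j>p}x_j^{-2}.
\]
Whenever Lemma~\ref{lem:glue} applies to a sequence of such data, it yields an $f$ with
\begin{equation}\label{eq:productlower}
\log A\asymp T_k\qquad\text{and}\qquad M\gtrsim A\,R_k^\beta\,\kappa_k^{-(n+1)/2}\qquad\text{on }\Sigma_k.
\end{equation}
This $f$ depends on every variable, since the ellipsoids $\mathcal E$ contain balls of radius $\sqrt n$.
\smallskip

Let $p\geq1$, and take $\kappa_k=1$. Once the polynomials $f_1,\dots,f_{k-1}$ are chosen, there is $C_k\geq1$, independent of $R_k$, such that $\log\mu(f_j,e^x)\leq C_kR_k$ on $\Sigma_k$ for $j<k$. Put $T_k=C_kR_k$.
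Take $R_k\geq k$ so large that $\varphi_k\leq0$ on the earlier shells and $\omega(y)\leq C_k^{-\beta}/k$ for $y\geq R_k-1$. Then \eqref{eq:productlower} gives $M\gtrsim k\,\omega(\log A)A(\log A)^\beta$ on $\Sigma_k$, which proves (a).
\smallskip

Let $p=0$, and suppose that the integral in \eqref{eq:polytest} diverges. Put $T_k=R_k=2^{(2n+2)^k}$ and $a_k=1/L(CT_k)$, where $C$ is the upper constant in $\log A\asymp T_k$. Then $\sum a_k=\infty$.
Put $\kappa_k=a_k/(a_1+\dots+a_k)$, and keep only the large $k$ with $\kappa_k\geq k^{-2}$. Over these indices, $\sum\kappa_k=\infty$, $\kappa_kL(CT_k)\to0$ and $h_k\geq T_k^{-n}$.

Let $c_\alpha$ be a nonzero coefficient of $f_k$. By (iii), $c_\alpha e^{\alpha\cdot x}\geq1$ for some $x\in\Sigma_k$. By (i), $c_\alpha e^{\alpha\cdot x/2}\leq e^{\Phi_k(x/2)}$. Since $\varphi_k(x/2)=\varphi_k(x)+n\log2$,
\[
\log c_\alpha\leq2\Phi_k(x/2)\lesssim T_k/h_k^2\leq T_k^{2n+1}.
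\]
Thus $\log\mu(f_k,r)\leq T_{k+1}$ throughout the polydisk, and Lemma~\ref{lem:glue} applies. Now \eqref{eq:productlower} proves (b).
\end{proof}

\begin{remark}
All coordinates $u_j$ tend to infinity on these shells. The examples therefore also rule out the larger exceptional sets of asymptotically finite logarithmic measure used in \cite{KSS,KSZ}.
For bounded domains, Theorem~\ref{thm:general}(c) shows that the power $n/2$ of $\log\Theta$ in \eqref{eq:general} is needed in the polydisk, while Theorem~\ref{thm:test} shows that no such factor is needed in the ball. We do not determine its best power on each intermediate domain.
\end{remark}

\subsection{Points of maximum modulus}

The Macbeath regions also give neighbourhoods in which $f$ behaves like a monomial. We deduce this from an estimate for $\log M$, as in Macintyre's method \cite{Macintyre} and its later forms \cite{BRS,FR}. We make no claim that the size of the neighbourhoods is optimal. The coefficients of $f$ are again arbitrary, and $ze^w=(z_1e^{w_1},\dots,z_ne^{w_n})$.

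\begin{theo}\label{thm:local}
Let $D$, $f$, $A$ and $\varepsilon$ be as in Theorem~\ref{thm:general}\textup{(a)}, and put $\rho=(\log\Theta)^{-1}(\log A)^{-1/2-\varepsilon}$. For each $r=e^x$ outside a set of finite logarithmic measure, there is $\nu\in\R^n$ with the following property. If $|z_j|=r_j$ for all $j$ and $|f(z)|=M(f,r)$, then
\[
\Bigl|\frac{f(ze^w)}{f(z)\,e^{\nu\cdot w}}-1\Bigr|\leq(\log A(r))^{-\varepsilon},\qquad\text{whenever }\operatorname{Re}w,\operatorname{Im}w\in\rho B_x.
\]
\end{theo}

\begin{proof}
Let $G$ be formed from the majorant of $f$, and let $T,N,\Lambda$ be as in the proof of Theorem~\ref{thm:general}(a). Put $\tau=1/(N\Lambda)$.
The function $V(x)=\log M(f,e^x)$ is convex, and its oscillation on $Q_i\cap\{G\leq T\}$ is $O(T)$.
A line parallel to $v_j$ meets this set in an interval of length at most $2n$, in units of $v_j$. At distance at least $\tau$ from its ends, $V$ has Lipschitz constant $O(T/\tau)$.
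Extend that restriction to a convex function on the line with the same constant, and apply Lemma~\ref{lem:rolling} to $\tau V/T$ with $S=1/\tau$. Outside a subset of length $O(\tau)$, which includes the points within $2\tau$ of the ends, we obtain
\[
V(x+\sigma v_j)+V(x-\sigma v_j)-2V(x)\leq T\tau^{-2}\sigma^2,\qquad\text{for }|\sigma|\leq\tau.
\]
By \eqref{eq:cover}, the discarded points have $\ell$-measure $O(1/\Lambda)$. We add them to the exceptional set in the proof of Theorem~\ref{thm:general}(a).

At a remaining point, let $\nu$ be a subgradient of $V$. Convexity and Lemma~\ref{lem:cover} give
\[
V(x+v)\leq V(x)+\nu\cdot v+CT\tau^{-2}\|v\|_x^2,\qquad\text{for }\|v\|_x\leq c\tau.
\]
For small $d$ we have $T\lesssim\log A$, $N\lesssim\log\Theta$ and $\Lambda\lesssim(\log\log A)^3$. Thus $\rho=o(\tau)$ and $T\tau^{-2}\rho^2=o((\log A)^{-\varepsilon})$.
The function $\psi(\zeta)=f(ze^{\zeta w})e^{-\zeta\nu\cdot w}/f(z)$ is therefore analytic on $|\zeta|\leq2$, with $\psi(0)=1$ and $|\psi|\leq1+o((\log A)^{-\varepsilon})$. The Borel--Carath\'eodory inequality gives $|\psi(1)-1|=o((\log A)^{-\varepsilon})$.
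\end{proof}

\end{document}
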